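# Exact adaptation and its price in some linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of $f$ from noisy observations of $Kf$, where $K$ has a wavelet-vaguelette decomposition. Johnstone and Paul showed that one estimator attains the minimax rate over a wide range of Besov classes. We pass from rates to constants. A single estimator is shown to attain the minimax risk up to a factor $1+o(1)$ in the dense regime and in part of the critical regime. For the remaining classes and asymptotically homogeneous operators, we find the exact minimax risk and prove that exact adaptation is impossible. We determine the smallest risk that an adaptive estimator can have there, and show that the same estimator attains it.

## 1 Introduction

This paper is concerned with exact constants in the recovery of a spatially inhomogeneous function $f$ from

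$$Y_\epsilon(dt)=(Kf)(t)\,dt+\epsilon W(dt),\qquad t\in[0,1].$$

The *direct* problem, in which $K$ is the identity, serves as a benchmark. There adaptation is free under squared error loss: the empirical Bayes estimator of Zhang (2005) has maximum risk $1+o(1)$ times the minimax risk on every Besov ball. Our goal is to find out how much of this survives when $K$ is ill-posed.

We work in the sequence form of the problem,

$$y_{jk}=\theta_{jk}+\epsilon_jz_{jk},\qquad \epsilon_j=\epsilon2^{\beta j},\qquad j\ge0,\quad k\in\mathbb Z/2^j\mathbb Z. \tag{1}$$

The noise $z$ is centered Gaussian, and its covariance $\Sigma$ satisfies

$$\Xi_0\,\mathrm{Id}\le\Sigma\le\Xi_1\,\mathrm{Id},\qquad 0<\Xi_0\le\Xi_1<\infty. \tag{2}$$

The quantities $\epsilon$, $\beta\ge0$ and $\Sigma$ are known. For a Besov ball $\Theta=\Theta^\alpha_{p,q}(C)$, put

$$\bar R(\hat\theta)=\sup_{\theta\in\Theta}E_\theta\|\hat\theta-\theta\|^2,\qquad R_N=\inf_{\hat\theta}\bar R(\hat\theta).$$

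Johnstone & Paul (2013) found the order of $R_N$ in three regimes, called dense, sparse and critical. They also gave a penalized least squares estimator whose risk is within an unspecified constant factor of $R_N$ in all three.

Our main result, Theorem 3.1, concerns an estimator $\hat\theta^*$ that does not depend on $\Theta$. In the dense regime, and in the critical regime with $q>p$, it satisfies

$$\bar R(\hat\theta^*)\sim R_N\qquad(\epsilon\to0).$$

In all other cases, under a homogeneity condition that covers deconvolution and fractional integration,

$$R_N\sim V_0(\lambda_\epsilon),\qquad \bar R(\hat\theta^*)\sim V_{2\beta}(\lambda_\epsilon).$$

Here $V_b$ is the value of a deterministic extremal problem and $\lambda_\epsilon$ is an explicit multiple of $\epsilon\sqrt{\log(1/\epsilon)}$. No rate-adaptive estimator improves on $V_{2\beta}(\lambda_\epsilon)$, and $\limsup V_{2\beta}(\lambda_\epsilon)/V_0(\lambda_\epsilon)>1$. In the critical regime the minimax constant is given by the best constant in an interpolation inequality.

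Rates for wavelet methods in inverse problems were studied by Donoho (1995), Abramovich & Silverman (1998), Johnstone (1999), Cai (2002) and Johnstone et al. (2004), among others. Abramovich and Silverman inflated the universal threshold by $\sqrt{1+2\beta}$, and the penalty of Johnstone and Paul contains the same factor. Our lower bound shows to what extent it is unavoidable. Cavalier & Tsybakov (2002) obtained exact adaptation over ellipsoids in inverse problems. Exact results for Besov balls in the direct problem are due to Donoho & Johnstone (1998) and Zhang (2005), and for a single $\ell_p$ ball see Abramovich et al. (2006) and Johnstone (2013, Chapter 13). To our knowledge, neither the minimax nor the adaptive constants were known in the sparse and critical regimes of (1), even for independent noise. Our answers have precedents under pointwise and uniform loss, where constants come from optimal recovery (Korostelev, 1993; Donoho, 1994) and adaptation has a cost (Brown & Low, 1996; Tsybakov, 1998).

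We recall how (1) arises. Let $\psi_{jk}$ be a wavelet basis and $\theta_{jk}=\langle f,\psi_{jk}\rangle$. In a wavelet-vaguelette decomposition (Donoho, 1995), the functions $2^{\beta j}K\psi_{jk}$ form a Riesz basis. Integrating the dual basis against $Y_\epsilon$ gives (1) and (2). The precision matrix $Q=\Sigma^{-1}$ is the Gram matrix of the $2^{\beta j}K\psi_{jk}$. The correlations do not affect rates, but they enter the constants, because a cluster of coefficients can partly cancel under $K$.

**Outline of the paper.** Section 2 introduces a thresholding rule that examines windows of coefficients. Section 3 defines $\hat\theta^*$ and states the theorem. Upper bounds are proved in Section 4 and lower bounds in Section 5. The Supplementary Material (SM) contains the proofs of three lemmas, the critical regime with $q>p$, and the deconvolution example.

## 2 Window thresholding at one resolution level

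Throughout, $\epsilon$ is small and

$$L=\log(1/\epsilon),\qquad \rho=\lceil\log\log L\rceil,\qquad n_j=2^j.$$

An index $I=(j,k)$ has level $j(I)=j$. We standardize by $x_I=y_I/\epsilon_j$ and $\mu_I=\theta_I/\epsilon_j$, so that $x=\mu+z$. We write $\|g\|_Q^2=\langle g,Qg\rangle$.

Make $\mathbb Z^2$ into a graph by joining $(j,k)$ to $(j,k+1)$ and to its parent $(j-1,\lfloor k/2\rfloor)$. The map $\pi(j,k)=(j,k\bmod 2^j)$, defined for $j\ge0$, induces a graph on the indices of (1). In either graph, $d$ is the distance and $B(I,M)$ is the ball of radius $M$, which has at most $6^M$ points. The *window* of $I$ is $W(I)=B(I,\rho)$, and $W(A)=\bigcup_{I\in A}W(I)$.

For a finite set $S$ of indices, define

$$|x|_S=(x_S^T\Sigma_{SS}^{-1}x_S)^{1/2}=\sup\{\langle\phi,x\rangle:\ \operatorname{supp}\phi\subset S,\ \phi^T\Sigma\phi\le1\}. \tag{3}$$

This seminorm increases with $S$ and lies between $\Xi_1^{-1/2}\|x_S\|$ and $\Xi_0^{-1/2}\|x_S\|$. Since $|z|_S^2$ is $\chi^2_{|S|}$,

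$$P\big(|z|_S>|S|^{1/2}+t\big)\le e^{-t^2/2}. \tag{4}$$

Fix a level $j\ge\sqrt L$ and a number $e_j\in[j/\rho,\,j]$, and set

$$t_j=(1+1/\rho)\sqrt{2e_j}.$$

Unless stated otherwise, $e_j=\log n_j$. We *keep* $I$ if we estimate $\theta_I$ by $y_I$, and *kill* it if we estimate by $0$.

The *plain rule* keeps $I$ exactly when $|x|_{W(I)}>t_j$. At fine levels its false alarms are too expensive, because $\epsilon_j$ grows. We therefore call level $j$ *open* if

$$|x|^2_{W(A)}>(|A|+2\beta)\,t_j^2\quad\text{for some set $A$ in level $j$ with }1\le|A|\le\rho. \tag{5}$$

The *gated rule* keeps $I$ exactly when $|x|_{W(I)}>t_j$ and level $j$ is open. The surcharge $2\beta$ is thus paid once per level, whereas an inflated threshold pays it once per coefficient. Let $\tilde\theta$ be the estimator that keeps all levels $j<\sqrt L$ and applies the gated rule to the others.

Thresholding on neighborhoods is an idea of Cai & Silverman (2001). Screening small clusters in the graph of a Gram matrix was used for variable selection by Jin, Zhang & Zhang (2014).

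## 3 Besov sequence space and the exact minimax bounds

Let $0<p,q\le\infty$ and $\boldsymbol\gamma=(\alpha,p,q,\beta)$. Put

$$a=\alpha+\tfrac12-\tfrac1p,\qquad \delta=a+\beta,\qquad \tau=2\beta-p\delta,\qquad \lambda_\epsilon=\epsilon\sqrt{2L/\delta}.$$

The Besov ball is $\Theta=\{\theta:\|\theta\|_{p,q}\le C\}$, where $\|\theta\|_{p,q}$ is the $\ell_q$ norm of $(2^{aj}\|\theta_j\|_p)_j$. The set $\Gamma_0=\{\boldsymbol\gamma:\alpha>(1/p-1/2)_+\}$ splits into three regimes, each with a rate exponent $r$:

- "Dense" regime $\Gamma_d$: $p\ge2$ or $\tau<0$. Here $r=2\alpha/(2\alpha+2\beta+1)$.
- "Sparse" regime $\Gamma_s$: $p<2$ and $\tau>0$. Here $r=a/\delta$.
- "Critical" regime $\Gamma_c$: $p<2$ and $\tau=0$. Here $r=a/\delta=1-p/2$.

The last two occur only when $\beta>0$. For constants, the relevant set is

$$\Gamma_+=\Gamma_s\cup\big(\Gamma_c\cap\{q\le p\}\big).$$

Let $R_\epsilon$ equal $\epsilon^{2r}$ on $\Gamma_d$, $\lambda_\epsilon^{2r}$ on $\Gamma_+$, and $\lambda_\epsilon^{2r}L^{1-p/q}$ on $\Gamma_c\setminus\Gamma_+$. Johnstone & Paul (2013, Theorem 3.1 and Remark 3.1) show that $R_N\asymp R_\epsilon$. We call an estimator *rate-adaptive* if $\bar R(\hat\theta)=O(R_\epsilon)$ for every Besov ball with $\boldsymbol\gamma\in\Gamma_0$ and the given $\beta$.

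**The estimator.** We combine $\tilde\theta$ with finitely many nearly minimax rules, using the randomized sample splitting and aggregation scheme of Nemirovski (2000). Let $z'$ be an independent copy of $z$, and set

$$y'_{jk}=y_{jk}+\rho^{-1}\epsilon_jz'_{jk},\qquad y''_{jk}=y_{jk}-\rho\,\epsilon_jz'_{jk}.$$

These sequences are independent, and $y'$ follows (1) with noise level $\epsilon'=\epsilon\sqrt{1+\rho^{-2}}$.

Let $\bar J=\lfloor L^2\rfloor$. Each grid point $(\alpha,1/p,1/q,C)\in([0,L]\cap L^{-3}\mathbb Z)^4$ defines a compact set $\Theta'$, consisting of the elements of that Besov ball which vanish above level $\bar J$. For each $\Theta'$, choose an estimator based on $y'$ that is within $\epsilon^2$ of minimax over $\Theta'$ and takes values in its convex hull.

A *candidate* $m$ is a grid point together with a cutoff $J_m\in\{1,\dots,\bar J\}$. The estimator $\hat\theta^m$ equals the chosen rule on levels $j\le J_m$, and equals $\tilde\theta(y')$ above. One further candidate is $\hat\theta^0=\tilde\theta(y')$, with $J_0=0$. There are at most $L^{19}$ candidates. Define

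$$\hat m=\arg\min_m\Big\{\sum_{j\le\bar J}\|y''_j-\hat\theta^m_j\|^2+\mathrm{pen}(m)\Big\},\qquad \mathrm{pen}(m)=\rho^4(J_m+L)\,\epsilon_{J_m}^2,$$

and let $\hat\theta^*=E[\hat\theta^{\hat m}\mid y]$. This estimator depends only on $y$, $\epsilon$, $\beta$ and $\Sigma$.

**Homogeneity.** To evaluate constants we use the following condition (H).

- **(H1)** $Q$ is a limit in operator norm of banded matrices, that is, of matrices whose entries vanish when $d(I,I')$ exceeds some bound.
- **(H2)** There is $v\in L_2(\mathbb R)$ such that, with $v_{jk}=2^{j/2}v(2^j\cdot-k)$, we have $Q_{\pi I,\pi I'}-\langle v_I,v_{I'}\rangle\to0$ as $j(I)\to\infty$, uniformly over pairs in $\mathbb Z^2$ within any fixed distance.

Independent noise, $\Sigma=\mathrm{Id}$, satisfies (H) with $v$ an orthonormal wavelet. So does periodic deconvolution in the Meyer basis, whenever the kernel has nonzero Fourier coefficients with $|\hat K_l|\sim|2\pi l|^{-\beta}$ (see SM).

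**The extremal problem.** A *pattern* is a finitely supported sequence $h$ on $\mathbb Z^2$. Put

$$\|h\|_K=\Big\|\sum_{j,k}2^{-\beta j}h_{jk}v_{jk}\Big\|_{L_2(\mathbb R)}.$$

For a finite family $\mathbf h=(h^i)$ of patterns, let $\|\mathbf h\|_{p,q}$ be the $\ell_q(\mathbb Z)$ norm of $2^{aj}(\sum_i\|h^i_j\|_p^p)^{1/p}$. This is the Besov norm of the patterns placed side by side. For $b\ge0$, define

$$V_b(\lambda)=\sup\Big\{\sum_i\|h^i\|^2:\ \|\mathbf h\|_{p,q}\le C,\quad \sum_i\Big(\frac{\|h^i\|_K^2}{\lambda^2}-1\Big)_+\le b\Big\}. \tag{6}$$

In the critical regime with $q\le p$, let $G_q$ be the best constant in the inequality of Gagliardo–Nirenberg type

$$\|h\|^2\le G_q\,\|h\|_{p,q}^p\,\|h\|_K^{2-p}. \tag{7}$$

The next lemma is proved in SM.

**Lemma 3.1.** *Assume (H). Let $\boldsymbol\gamma\in\Gamma_+$ and $b\ge0$.*

*(i) We have $0<V_b(\lambda)\le V_b(t\lambda)\le t^2V_b(\lambda)<\infty$ for $t\ge1$, and $V_b(2^{-\delta}\lambda)=2^{-2a}V_b(\lambda)$. Hence $\lambda^{-2r}V_b(\lambda)$ is a positive, continuous, periodic function of $\log\lambda$.*

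*(ii) If $b>0$, then $\max_\lambda V_b(\lambda)/V_0(\lambda)>1$.*

*(iii) In the critical case, $G_q<\infty$, $V_0(\lambda)=G_qC^p\lambda^{2-p}$, and the maximum in (ii) is $(1+b)^{1-p/2}$.*

We can now state the main result.

**Theorem 3.1.** *Assume (1) and (2). Fix $\boldsymbol\gamma\in\Gamma_0$ and $C>0$, and let $\epsilon\to0$.*

*(a) We have $\bar R(\hat\theta^*)=O(R_N)$. If $\boldsymbol\gamma\notin\Gamma_+$, then $\bar R(\hat\theta^*)\sim R_N$.*

*For the remaining parts, assume also (H).*

*(b) If $\boldsymbol\gamma\in\Gamma_+$, then*

$$R_N\sim V_0(\lambda_\epsilon)\qquad\text{and}\qquad\bar R(\hat\theta^*)\sim V_{2\beta}(\lambda_\epsilon).$$

*(c) Let $\boldsymbol\gamma\in\Gamma_+$ and $r<r'\le1$. Every estimator with $E_0\|\hat\theta\|^2\le\epsilon^{2r'-o(1)}$ satisfies*

$$\bar R(\hat\theta)\ge(1-o(1))\,V_{2\delta(r'-r)}(\lambda_\epsilon)\qquad\text{and}\qquad\limsup\bar R(\hat\theta)/R_N>1.$$

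*In particular, every rate-adaptive estimator has $\bar R(\hat\theta)\ge(1-o(1))V_{2\beta}(\lambda_\epsilon)$.*

*(d) Let $\boldsymbol\gamma\in\Gamma_c$. If $q\le p$, then*

$$R_N\sim G_qC^p\lambda_\epsilon^{2-p}\qquad\text{and}\qquad\limsup\bar R(\hat\theta^*)/R_N=(1+2\beta)^{1-p/2}.$$

*If $q>p$, then*

$$R_N\sim G_pC^p\lambda_\epsilon^{2-p}\Big(\frac{\Delta}{1+r\nu}\Big)^{1/\nu},\qquad\text{where}\quad\frac1\nu=1-\frac pq,\quad\Delta=\frac{p\log_2(1/\epsilon)}{2\beta(2\beta+1)}. \tag{8}$$

**Remark 3.1.** Under (H), $\hat\theta^*$ is therefore asymptotically best among rate-adaptive estimators on every Besov ball at once, and adaptation is free exactly when $\boldsymbol\gamma\notin\Gamma_+$. By (c), rate optimality on just one class with a larger exponent already rules out exact minimaxity on a class in $\Gamma_+$. For example, take numerical differentiation ($\beta=1$) with $p=1$ and $\alpha=3/2$. The price in (d) is $\sqrt3$ for $q\le1$, and there is no price for $q>1$.

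**Remark 3.2.** For $\Sigma=\mathrm{Id}$ we have $G_q=1$, so the formulas in (d) are fully explicit. In that case, splitting patterns into single coefficients reduces the second constraint in $V_0$ to $|h_{jk}|\le\lambda2^{\beta j}$.

**Remark 3.3.** In the dense regime we prove exact adaptation without a closed form for $R_N$. The aggregation step is not meant as a practical algorithm. On $\Gamma_+$ it is unnecessary, since the explicit rule $\tilde\theta$ already attains $V_{2\beta}(\lambda_\epsilon)$.

## 4 Upper bounds on the risk

Constants $c$ may depend on $\boldsymbol\gamma$, $C$ and $\Sigma$. All $o(1)$ terms are uniform in $\theta$.

**Oracle inequalities for window thresholding.** Define

$$u_I=\min(\theta_I^2,\ j\epsilon_j^2),\qquad U_J=\sum_{j(I)\ge J}u_I.$$

Fix $s\in(0,1)$ and consider levels $j\ge\sqrt L$. Call an index $I$ *faint* if $|\mu|_{W(I)}\le(1+s)t_j$. Call level $j$ *dim* if

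$$|\mu|^2_{W(A)}\le(1+s)^2(|A|+2\beta)t_j^2\quad\text{for all sets $A$ in level $j$ with }1\le|A|\le\rho.$$

Let $\mathcal F$ consist of the indices that are faint or lie in a dim level.

**Proposition 4.1.** *The plain rule on a set $\mathcal J$ of levels $j\ge\sqrt L$ satisfies*

$$\sum_{j\in\mathcal J}E\|\hat\theta_j-\theta_j\|^2\le\sum_{I\text{ faint},\ j(I)\in\mathcal J}\theta_I^2+o(1)U_0+c\rho^2\sum_{j\in\mathcal J}\epsilon_j^2n_je^{-e_j}. \tag{9}$$

*The estimator $\tilde\theta$ satisfies*

$$E\|\tilde\theta-\theta\|^2\le\sum_{I\in\mathcal F}\theta_I^2+o(1)U_0+\epsilon^{2-o(1)}, \tag{10}$$

$$\sum_{j\ge J}E\|\tilde\theta_j-\theta_j\|^2\le c\,U_{J-\rho}+\epsilon^2\qquad(J\ge\sqrt L). \tag{11}$$

*Proof.* The levels below $\sqrt L$ cost $\epsilon^{2-o(1)}$. For $j\ge\sqrt L$, note that $e^{c\rho}=j^{o(1)}$ uniformly.

*Killed indices.* Under either rule, killing $I$ implies $|x|^2_{W(I)}\le(1+2\beta)t_j^2$, and hence $\mu_I^2\le cj+2z_I^2$. By Cauchy–Schwarz,

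$$\theta_I^2P(I\text{ killed})\le c\,u_IP(I\text{ killed})^{1/2}.$$

Suppose $I$ is not faint and, for the gated rule, that its level is not dim. Killing $I$ then requires $|z|_{W(I)}\ge st_j$, or $|z|_{W(A)}\ge st_j$ for one fixed $A$. This has probability at most $2\rho6^\rho/(st_j)^2=o(1)$. The killed indices are thus accounted for in (9)–(11).

*Kept indices.* A kept index costs $\epsilon_j^2z_I^2$. Call $I$ *loud* if $|\mu_{I'}|>j^{1/4}$ for some $I'\in W(I)$, and *quiet* otherwise. For loud $I$ we have $\epsilon_j^2\le2^{2\beta\rho}L^{-1/4}u_{I'}$. Each $I'$ lies in at most $6^\rho$ windows, so

$$\sum_{I\text{ loud},\ j(I)\ge J}\epsilon_{j(I)}^2=o(\rho^{-2})\,U_{J-\rho}. \tag{12}$$

If $A$ consists of at most $\rho$ quiet indices of level $j$, then $|\mu|_{W(A)}$ and $|W(A)|^{1/2}$ are both at most $j^{1/3}=o(\sqrt{e_j}/\rho)$. Put $t_j'=6^{\rho/2}+\sqrt{2e_j}$ and

$$F_j^2=\sum_{j(I)=j}\big(|z|_{W(I)}-t'_j\big)_+^2.$$

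By (4), $EF_j^2\le2n_je^{-e_j}$. A kept quiet index has $|z|_{W(I)}\ge(1+\frac1{2\rho})t'_j$, and so $z_I^2\le c\rho^2(|z|_{W(I)}-t'_j)_+^2$. The kept quiet indices of level $j$ therefore cost at most $c\rho^2\epsilon_j^2F_j^2$. This proves (9).

For the gated rule, $EF_j^2\le2$, so (12) covers every level containing a loud index. At any other level, (4) and a union bound give

$$P(j\text{ open})\le\sum_{m\ge1}n_j^m\,n_j^{-(1+1/\rho)(m+2\beta)}\le2n_j^{-2\beta-1/\rho}.$$

Moreover, $F_j$ is a Lipschitz function of a standard Gaussian vector, with constant $(6^\rho\Xi_1/\Xi_0)^{1/2}=j^{o(1)}$. Splitting at $F_j=j$ and using Gaussian concentration,

$$E\big[F_j^2;\ j\text{ open}\big]\le2j^2n_j^{-2\beta-1/\rho}+e^{-j^{3/2}}.$$

Multiplied by $c\rho^2\epsilon_j^2$ and summed over $j\ge\sqrt L$, this is $o(\epsilon^2)$. So (10) and (11) follow. ∎

**Decomposition into patterns.** The next lemma, proved in SM, connects the leading terms of (9) and (10) to the extremal problem. To *lift* a finitely supported sequence is to move each coefficient to a preimage of its index under $\pi$. Lifting preserves levels.

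**Lemma 4.1.** *Assume (H), and let $s,\eta\in(0,1)$. There are $M$ and $J$ with the following property. Let $t>0$, and let $\mathcal N$ be a finite set of indices of level at least $J$ such that*

$$|\mu_I|\ge\eta t,\qquad\|\mu_{B(I,M)}\|\le t/\eta\qquad(I\in\mathcal N).$$

*Then $\mathcal N$ is covered by disjoint sets $S_i\subset B(I_i,M)$ with centers $I_i\in\mathcal N$, and the $\theta_{S_i}$ have lifts $h^i$ such that, for every set $\mathcal A$ of labels,*

$$\sum_{i\in\mathcal A}\|h^i\|_K^2\le(1+s)^2\epsilon^2\,|\mu|^2_{\bigcup_{i\in\mathcal A}B(I_i,M)}. \tag{13}$$

Because the $S_i$ are disjoint, $\|\mathbf h\|_{p,q}\le\|\theta\|_{p,q}$.

**Bounds on Besov shells.** Let $\theta\in\Theta$ and $C_j=2^{aj}\|\theta_j\|_p$. Then

$$\|\theta_j\|\le C2^{-\min(a,\alpha)j},\qquad\sum_k\min(\theta_{jk}^2,\ \xi^22^{2\beta j})\le C_j^p\,\xi^{2-p}2^{\tau j}, \tag{14}$$

where the second bound is for $p<2$ and any $\xi>0$. Define

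$$j_*=\frac{\log_2(1/\epsilon)}{\alpha+\beta+1/2},\qquad j_+=\lfloor\delta^{-1}\log_2(1/\lambda_\epsilon)\rfloor,\qquad\bar t=\lambda_\epsilon/\epsilon.$$

Outside the dense regime, $\bar t^{\,2}\sim2\log n_{j_+}$ and

$$\lambda_\epsilon^{2r}\asymp2^{-2aj_+}\asymp\lambda_\epsilon^{2-p}2^{\tau j_+}\asymp L\epsilon_{j_+}^2.$$

Sum (14) over levels, using Hölder's inequality when $\tau=0$ and $q>p$. For fixed $T\ge0$, and still outside the dense regime, we obtain

$$\sum_{j>j_++T}\|\theta_j\|^2\le c2^{-2aT}\lambda_\epsilon^{2r},\qquad\sum_{\substack{j(I)\le j_++T\\|\mu_I|<\eta\bar t}}\theta_I^2\le c\eta^{2-p}2^{\tau T}R_\epsilon,\qquad U_0\le cR_\epsilon. \tag{15}$$

*"Sparse" regime, and "critical" regime with $q\le p$:* By (11) and (15), $\bar R(\tilde\theta)=O(R_\epsilon)$ under (2) alone. Now assume (H). Fix $s$, and let

$$\mathcal N=\{I\in\mathcal F:\ j(I)\le j_++T,\ |\mu_I|\ge\eta\bar t\}.$$

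By (15), we can choose $T$ large and then $\eta$ small so that $\sum_{\mathcal F\setminus\mathcal N}\theta_I^2\le sR_\epsilon$. For $j\le j_++T$ we have $t_j\le(1+s)\bar t$. Hence $\|\mu_{W(I)}\|\le c\bar t$ on $\mathcal N$. After decreasing $\eta$, Lemma 4.1 applies with $t=\bar t$ once $\epsilon$ is small.

Put $\lambda_1=(1+s)^3\lambda_\epsilon$. If $I_i$ is faint, (13) gives $\|h^i\|_K\le\lambda_1$. Next, suppose $m\le\rho$ centers lie within $\rho-M$ levels of a dim level $j\le j_++T$. Each of their balls lies in the window of an index of level $j$. So (13) gives, for these $m$ patterns,

$$\sum_i\|h^i\|_K^2\le(m+2\beta)\lambda_1^2. \tag{16}$$

Call $h^i$ *heavy* if $\|h^i\|_K^2>(1+s)\lambda_1^2$. Its center is not faint, and so lies in a dim level. For $m$ heavy patterns, (16) forces $m<2\beta/s$. As $\rho>2\beta/s$ eventually, fewer than $2\beta/s$ heavy centers lie within $\rho-M$ levels of any given heavy center.

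Discard the heavy patterns centered below level $j_+-T'$. One centered at level $j$ has $\|h^i\|^2\le\epsilon_{j+M}^2\bar t^{\,2}/\eta^2$. The discarded squared norms thus total at most

$$cs^{-1}\eta^{-2}2^{2\beta(M-T')}R_\epsilon,$$

which is below $sR_\epsilon$ for a large fixed $T'$.

Any remaining heavy centers lie within $T+T'$ levels of one dim level, so (16) applies to all of them together. The remaining family is therefore admissible for $V_{2\beta}(\sqrt{1+s}\,\lambda_1)$. By Lemma 3.1(i),

$$\sum_{I\in\mathcal F}\theta_I^2\le(1+s)^7V_{2\beta}(\lambda_\epsilon)+2sR_\epsilon.$$

Since $s$ is arbitrary, (10) yields

$$\bar R(\tilde\theta)\le(1+o(1))V_{2\beta}(\lambda_\epsilon). \tag{17}$$

To bound $R_N$, keep the levels below $\sqrt L$, use the plain rule up to $j_++T$, and kill the rest. The last term of (9) is $O(\rho^2\epsilon_{j_++T}^2)=o(R_\epsilon)$. Repeat the argument with $\mathcal F$ replaced by the faint indices. Now every pattern has $\|h^i\|_K\le\lambda_1$, and so

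$$R_N\le(1+o(1))V_0(\lambda_\epsilon). \tag{18}$$

**The aggregation step.** The following bound is proved in SM.

**Lemma 4.2.** *For all $\theta\in\ell_2$ and all candidates $m$,*

$$E\|\hat\theta^*-\theta\|^2\le(1+o(1))\big\{E\|\hat\theta^m-\theta\|^2+2\,\mathrm{pen}(m)+\epsilon^2\big\}.$$

Take $m=0$, and recall that $\epsilon'\sim\epsilon$. On $\Gamma_+$, both (17) and the bound $O(R_\epsilon)$ pass from $\tilde\theta$ to $\hat\theta^*$. By (10), we also have $E_0\|\hat\theta^*\|^2\le\epsilon^{2-o(1)}$.

*"Dense" regime, and "critical" regime with $q>p$:* On sequences vanishing above level $\bar J$, changing $\alpha$, $1/p$ or $1/q$ by at most $L^{-3}$ changes the Besov norm by a factor $1+O(1/L)$. So some grid set $\Theta'$ contains the truncation of $\Theta$ at level $\bar J$ and is contained in $(\epsilon'/\epsilon)\Theta$. By scaling, its minimax risk at noise level $\epsilon'$ is at most $(1+\rho^{-2})R_N$.

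By (14), truncating $\theta\in\Theta$ at $\bar J$ changes the law of $y'$ by at most $c\epsilon^{-1}2^{-\min(a,\alpha)\bar J}=o(\epsilon^2)$ in total variation. The rule chosen for $\Theta'$ has bounded loss. Let $m$ be the candidate with this grid point and a cutoff $J\ge\sqrt L$. Then (11) gives

$$E\|\hat\theta^m-\theta\|^2\le(1+\rho^{-2})R_N+cU_{J-\rho}+c\epsilon^2.$$

In the dense regime, take $J=\lceil j_*+\sqrt L\rceil$. Here

$$R_\epsilon=\epsilon^22^{(2\beta+1)j_*}=2^{-2\alpha j_*},$$

which also equals $\epsilon^{2-p}2^{\tau j_*}$ when $p<2$. Thus $\mathrm{pen}(m)=2^{-j_*+O(\sqrt L)}R_\epsilon$. By (14), $U_{J-\rho}\le cL2^{-c'\sqrt L}R_\epsilon$ for some $c'>0$.

In the critical regime with $q>p$, take $J=j_+$. Then $\mathrm{pen}(m)+U_{J-\rho}\le c\rho^4\lambda_\epsilon^{2r}=o(R_\epsilon)$.

In both cases, Lemma 4.2 gives $\bar R(\hat\theta^*)\le(1+o(1))R_N+o(R_\epsilon)$. Together with (19) below, these bounds prove part (a).

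## 5 Lower bounds on the risk

We place the patterns of a nearly extremal family at random locations. A pattern with $\|h\|_K<\lambda_\epsilon$ cannot be located. A larger one can be, but if the total excess is limited, acting on the evidence would cost too much at $\theta=0$.

**Comparison with independent noise.** Adding independent noise of covariance $\Sigma-\Xi_0\mathrm{Id}$ shows that $R_N$ is at least the minimax risk for covariance $\Xi_0\mathrm{Id}$. That covariance satisfies (H), so the lower bounds proved below and in SM apply to it. In the dense regime, $\Theta$ contains a hypercube at level $j=\lceil j_*\rceil$ with side of order $\epsilon_j$, whose minimax risk is of order $n_j\epsilon_j^2$. Hence, in all regimes and under (2) alone,

$$R_N\ge cR_\epsilon. \tag{19}$$

From now on we assume (H).

**Placing patterns.** Define the dilation $(Dh)_{j+1,k}=2^{-a}h_{jk}$. It preserves Besov norms, multiplies $\|h\|$ by $2^{-a}$, and multiplies $\|h\|_K$ by $2^{-\delta}$.

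Fix finitely many patterns supported on levels $j\ge0$. For large $l$ and $1\le n\le2^l/l-1$, the *copy of $D^lh$ in slot $n$* is the sequence with value $2^{-al}h_{jk}$ at $\pi(j+l,\ k+2^jnl)$. Thus $D^lh$ is translated by $nl2^{-l}$.

Copies have bounded diameter in the graph. The distance between copies in different slots tends to infinity with $l$. Let $g$ and $g'$ be standardized copies, that is, copies divided by $\epsilon_j$ at each level $j$. By (H2) and (H1) respectively, uniformly in the slots,

$$\|g\|_Q^2\sim\|D^lh\|_K^2/\epsilon^2,\qquad\langle g,Qg'\rangle=o(\|g\|\|g'\|)\quad\text{for different slots.} \tag{20}$$

The likelihood ratio of a finitely supported mean $\mu=g$ against $\mu=0$ is

$$\Lambda(g)=\exp\big(\langle Qg,x\rangle-\|g\|_Q^2/2\big).$$

**Lemma 5.1.** *Let $\theta^1,\dots,\theta^N$ have common norm $\sigma>0$ and disjoint supports in a finite set $S$. Suppose their standardized versions satisfy $\|g^n\|_Q^2\le2(1-s)\log N$. Let $\theta_S$ be uniform on these vectors and independent of $\theta_{S^c}$. Then every estimator has*

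$$E\|(\hat\theta-\theta)_S\|^2\ge(1-o(1))\sigma^2\qquad(N\to\infty),$$

*where the $o(1)$ term depends only on $N$ and $s$.*

*Proof.* Condition on $\theta_{S^c}$ and subtract it from the data. Fix $\kappa\in(0,1)$, and let $A_n=\{\|\hat\theta_S-\theta^n\|\le(1-\kappa)\sigma\}$. On $A_n$, the vector $\hat\theta_S$ has norm at most $2\sigma$, and its restriction to the support of $\theta^n$ has norm at least $\kappa\sigma$. So at most $4/\kappa^2$ of these events occur together.

Under the law $P_n$ given by $\theta^n$, Chebyshev's inequality shows that $\Lambda(g^n)\le N^{1-s/2}$ with probability at least $1-8/(s^2\log N)$. Therefore

$$\frac1N\sum_nP_n(A_n)\le\frac8{s^2\log N}+N^{-s/2}\sum_nP_0(A_n)\le\frac8{s^2\log N}+\frac{4N^{-s/2}}{\kappa^2}.$$

Let $N\to\infty$ and then $\kappa\to0$. ∎

**Lower bound: the minimax risk on $\Gamma_+$.** It suffices to consider sequences $\epsilon\to0$ along which $2^{\delta j_+}\lambda_\epsilon$ tends to some $\lambda_0>0$. By Lemma 3.1(i), $V_b(\lambda_\epsilon)\sim2^{-2aj_+}V_b(\lambda_0)$.

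Fix $s\in(0,1)$ and nonzero patterns $h^1,\dots,h^m$ admissible for $V_b(\lambda_0)$. Give each pattern its own $N$ slots at scale $l=j_++O(1)$, with

$$\log N\sim\log n_{j_+}\sim L/\delta.$$

The prior $\Pi$ puts a copy of $\sqrt{1-s}\,D^{j_+}h^i$ in a uniformly chosen one of its slots, independently over $i$. It is supported in $\Theta$, and $\|\theta\|^2$ has the constant value

$$\sigma^2=(1-s)2^{-2aj_+}\sum_i\|h^i\|^2.$$

By (20), the standardized copies $g^{i,n}$ satisfy

$$\|g^{i,n}\|_Q^2=(w_i+o(1))\,2\log N,\qquad w_i=(1-s)\|h^i\|_K^2/\lambda_0^2.$$

Admissibility gives $\sum_i(w_i-1)_+\le(1-s)b$.

For $b=0$, each $w_i\le1-s$. Applying Lemma 5.1 to each $i$ shows that the Bayes risk is at least $(1-o(1))\sigma^2$. Optimizing over the family and $s$ gives $R_N\ge(1-o(1))V_0(\lambda_\epsilon)$, which matches (18).

**Lower bound: the price of adaptation.** Use the same prior with $b=2\delta(r'-r)>0$. The argument is of the constrained risk type introduced by Brown & Low (1996). By (20), the likelihood ratio of the mixture $P_\Pi$ against $P_0$ satisfies

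$$\bar\Lambda\le N^{o(1)}\prod_{i=1}^m\Big(\frac1N\sum_{n=1}^N\Lambda(g^{i,n})\Big).$$

Condition on the chosen slots. For the slot chosen for $h^i$, we have $\Lambda(g^{i,n})=N^{w_i+o_P(1)}$. For every other slot, (20) gives, uniformly,

$$E\Lambda(g^{i,n})=\exp\langle Qg^{i,n},\mu\rangle=N^{o(1)}.$$

By Markov's inequality, the $i$th factor is at most $N^{(w_i-1)_++o_P(1)}$. Hence $\bar\Lambda\le N^{(1-s/2)b}$ with $P_\Pi$-probability tending to one.

The hypothesis of (c) gives $E_0\|\hat\theta\|^2/\sigma^2\le\epsilon^{2(r'-r)-o(1)}=N^{-b+o(1)}$. So for each fixed $\kappa\in(0,1)$,

$$P_\Pi(\|\hat\theta\|>\kappa\sigma)\le o(1)+N^{(1-s/2)b}\,\frac{E_0\|\hat\theta\|^2}{\kappa^2\sigma^2}\longrightarrow0.$$

The Bayes risk is therefore at least $(1-o(1))(1-\kappa)^2\sigma^2$. This proves the first inequality of (c), and Lemma 3.1(ii) gives the second.

Every Besov ball contains $0$, and the rate exponent tends to $1$ as $\alpha\to\infty$. A rate-adaptive estimator thus satisfies the hypothesis with $r'=1$, for which $b=2\delta(1-r)=2\beta$. We saw in Section 4 that $\hat\theta^*$ satisfies it too. This completes (b) and (c).

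The first half of (d) follows from (b) and Lemma 3.1(iii). Formula (8) is proved in SM.

## Supplementary Material

### Proof of Lemma 3.1

Shifting a pattern to high levels and using (H2) and (2) gives

$$\Xi_1^{-1}\sum 2^{-2\beta j}h_{jk}^2\le\|h\|_K^2\le\Xi_0^{-1}\sum2^{-2\beta j}h_{jk}^2.$$

In particular,

$$|h_{jk}|\le\Xi_1^{1/2}2^{\beta j}\|h\|_K. \tag{S1}$$

*(i)* Consider a family admissible for $V_b(\lambda)$, and put $C_j=2^{aj}(\sum_i\|h^i_j\|_p^p)^{1/p}$. Each member has $\|h^i\|_K^2\le(1+b)\lambda^2$. As in (14), it follows from (S1) that

$$\sum_i\|h^i_j\|^2\le\min\big(c_b\,C_j^p\lambda^{2-p}2^{\tau j},\ C^22^{-2aj}\big). \tag{S2}$$

On $\Gamma_+$, the sum of the right side over $j\in\mathbb Z$ is bounded uniformly in the family. So $V_b$ is finite. Positivity and monotonicity are clear. Dividing a family by $t$ gives $V_b(t\lambda)\le t^2V_b(\lambda)$, and applying $D$ gives the scaling identity.

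*(iii)* When $\tau=0$, (S1) gives $\|h\|^2\le\Xi_1^{1-p/2}\|h\|_{p,p}^p\|h\|_K^{2-p}$. Since $\|h\|_{p,p}\le\|h\|_{p,q}$, we have $G_q\le\Xi_1^{1-p/2}$. For $\Sigma=\mathrm{Id}$, a single coefficient gives equality.

The reverse Minkowski inequality in $\ell_{q/p}$ gives $\sum_i\|h^i\|_{p,q}^p\le\|\mathbf h\|_{p,q}^p$. Hence $V_0(\lambda)\le G_qC^p\lambda^{2-p}$.

The ratio of the two sides of (7) is invariant under $D$ and under scalar multiplication. So there are nearly extremal $h$ with $\|h\|_K=\lambda$ and $\|h\|_{p,q}$ arbitrarily small. Taking $\lfloor(C/\|h\|_{p,q})^p\rfloor$ copies proves the reverse inequality.

Finally, $V_b(\lambda)\le V_0(\sqrt{1+b}\,\lambda)=(1+b)^{1-p/2}V_0(\lambda)$. This bound is approached by a single nearly extremal $h$ with $\|h\|_{p,q}=C$, at $\lambda=\|h\|_K/\sqrt{1+b}$. The supremum is attained by continuity and periodicity.

*(ii)* By (iii), only the sparse regime remains. Fix $\lambda$. For families admissible for $V_0(2\lambda)$, (S2) shows that the levels $|j|>T$ contribute uniformly little as $T\to\infty$. On the levels $|j|\le T$, the pooled coefficients have bounded $\ell_p$ norm. The sum of squares of all but the $m$ largest of them is thus $O_T(m^{1-2/p})$. Consequently, the patterns other than the $m$ of largest norm have total squared norm at most $\chi_m$, where $\chi_m\to0$ uniformly in the family.

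Let $1<t\le2$ and $m=\lfloor b/(t^2-1)\rfloor$. Given a family admissible for $V_0(t\lambda)$, retain its $m$ largest patterns and divide the others by $t$. The result is admissible for $V_b(\lambda)$, so

$$V_0(t\lambda)\le V_b(\lambda)+(1-t^{-2})\chi_m=V_b(\lambda)+o(t-1)\qquad(t\downarrow1).$$

If $V_b\equiv V_0$, the continuous function $V_0$ would have right derivative zero everywhere, and so would be constant. This contradicts (i). ∎

### Proof of Lemma 4.1

Let $\kappa>0$ be small. By (H1), there is a symmetric $Q'$ with $\|Q-Q'\|\le\kappa$ whose entries vanish at distance greater than some $w\ge1$. Put $n=\lceil\eta^{-8}\kappa^{-2}\rceil$ and $M=(4n+2)w$.

For $I\in\mathcal N$, consider the $n$ disjoint shells

$$\{I':(2m-1)w<d(I,I')\le(2m+1)w\},\qquad1\le m\le n.$$

On one of them, $\mu$ has squared norm at most $t^2/(\eta^2n)$. Call it the shell of $I$, and let $B_I=B(I,2mw)$ for that $m$.

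Until $\mathcal N$ is covered, choose $I_i\in\mathcal N\setminus\bigcup_{l<i}B_{I_l}$, and set

$$S_i=B_{I_i}\setminus\bigcup_{l<i}B_{I_l},\qquad g_i=\mu_{S_i}.$$

Since $I_i\in S_i$, we have $\|g_i\|\ge\eta t$.

Let $\partial S_i$ be the set of points outside $S_i$ and within distance $w$ of it. If such a point is outside $B_{I_i}$, it lies in the shell of $I_i$. Otherwise it lies in an earlier $B_{I_l}$ and within $w$ of the complement of that ball, and hence in the shell of $I_l$. All centers involved belong to $B(I_i,M)$, which contains at most $\eta^{-4}$ points of $\mathcal N$. Therefore

$$\|\mu_{\partial S_i}\|^2\le\eta^{-6}t^2/n\le\kappa^2\|g_i\|^2.$$

Let $g=\sum_{i\in\mathcal A}g_i$ and $X=\sum_{i\in\mathcal A}\|g_i\|_Q^2$. The vector $Q'g_i$ is supported in $S_i\cup\partial S_i$. So for $i\in\mathcal A$, both $\langle Q'g_i,\mu\rangle$ and $\langle Q'g_i,g\rangle$ equal $(1+O(\kappa))\|g_i\|_Q^2$. The implied constants depend only on $\Xi_0$ and $\Xi_1$.

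Take $\phi=Q'g$. Since $\|Q'\Sigma Q'-Q'\|=O(\kappa)$, we get

$$\langle\phi,\mu\rangle=(1+O(\kappa))X,\qquad\phi^T\Sigma\phi=(1+O(\kappa))X.$$

By (3), $X\le(1+O(\kappa))|\mu|^2_{\bigcup_{\mathcal A}B(I_i,M)}$. Choose $\kappa$ so that this factor is at most $1+s$.

By lifting paths from $I_i$, we can lift $S_i$ into a ball of radius $M$ in $\mathbb Z^2$. It has at most $6^M$ points. So (H2) gives $\|h^i\|_K^2\le(1+s)\epsilon^2\|g_i\|_Q^2$ when $J$ is large, and (13) follows. ∎

### Proof of Lemma 4.2

Condition on $y'$. Write $\mathcal L(m)=\|\hat\theta^m-\theta\|^2$ and $\xi=y''-\theta$. All candidates agree above level $\bar J$, so the definition of $\hat m$ gives

$$\mathcal L(\hat m)\le\mathcal L(m)+2\langle\xi,\hat\theta^{\hat m}-\hat\theta^m\rangle+\mathrm{pen}(m)-\mathrm{pen}(\hat m).$$

For any $m'$, the difference $\phi=\hat\theta^{m'}-\hat\theta^m$ vanishes above level $J=\max(J_m,J_{m'})$. Thus $\langle\xi,\phi\rangle$ is centered Gaussian with variance at most $2\Xi_1\rho^2\epsilon_J^2\|\phi\|^2$. With $Z_{m'}$ standard normal,

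$$\begin{aligned}2\langle\xi,\phi\rangle&\le\frac{\|\phi\|^2}{2\rho}+4\Xi_1\rho^3\epsilon_J^2Z_{m'}^2\\&\le\frac{\mathcal L(m)+\mathcal L(m')}{\rho}+\mathrm{pen}(m)+\mathrm{pen}(m')+4\Xi_1\rho^3\epsilon_J^2\Big(Z_{m'}^2-\frac{\rho(J+L)}{4\Xi_1}\Big)_+.\end{aligned}$$

Since $E(Z^2-t)_+\le2e^{-t/2}$, the last terms, summed over $m'$, have expectation at most

$$8\Xi_1\rho^3L^{19}\epsilon^2\sup_{J\ge0}2^{2\beta J}e^{-\rho(J+L)/(8\Xi_1)}\le\epsilon^2$$

for small $\epsilon$. Hence

$$(1-\rho^{-1})E\mathcal L(\hat m)\le(1+\rho^{-1})E\mathcal L(m)+2\,\mathrm{pen}(m)+\epsilon^2.$$

Jensen's inequality transfers the bound to $\hat\theta^*$. ∎

### Proof of the upper bound in the "critical" regime with $q>p$

Put $\omega_j=(j-j_*)/\Delta$. In this regime,

$$p\delta=2\beta,\qquad2^{(2\beta+1)j_*}=2^{2\beta(j_*+\Delta)}=\epsilon^{-p},\qquad\bar t^{\,2}=2(2\beta+1)\Delta\log2,$$

and $0\le j_*+\Delta-j_+=O(\log L)$.

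Keep the levels $j<j_*$ and kill the levels $j>j_+$. This costs $O(\lambda_\epsilon^{2-p})=o(R_\epsilon)$. In between, use the plain rule with

$$e_j=(2\beta+1)(j-j_*)\log2+j/\rho.$$

Then $e_j\in[j/\rho,j]$, and $t_j^2=(\omega_j+o(1))\bar t^{\,2}$ uniformly. The last term of (9) is at most $c\rho^2L\epsilon^{2-p}e^{-j_*/\rho}=o(R_\epsilon)$.

By (15), the faint indices with $|\mu_I|<\eta\bar t$ contribute at most $c\eta^{2-p}R_\epsilon$. For small $\eta$, apply Lemma 4.1 to the other faint indices, with $t=\bar t$. It gives

$$\|h^i\|_K^2\le(1+s)^4(\omega_{j(I_i)}+o(1))\lambda_\epsilon^2.$$

Now use (7) with $q=p$, noting that $\omega_j$ changes by $o(1)$ over $M$ levels:

$$\sum_i\|h^i\|^2\le(1+s)^4G_p\lambda_\epsilon^{2-p}\sum_{j_*-M\le j\le j_++M}C_j^p\big((\omega_j)_++o(1)\big)^r.$$

By Hölder's inequality with exponents $q/p$ and $\nu$, the last sum is at most

$$(1+o(1))\,C^p\Big(\Delta\int_0^1\omega^{r\nu}d\omega\Big)^{1/\nu}.$$

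Letting $s,\eta\to0$ gives the upper bound in (8). ∎

### Proof of the lower bound in the "critical" regime with $q>p$

As in Donoho et al. (1997) and Johnstone & Paul (2013), the prior is spread over many levels. Fix $s\in(0,1/2)$ and a nonzero pattern $h$, supported on levels $j\ge0$, with

$$\|h\|^2\ge(1-s)G_p\|h\|_{p,p}^p\|h\|_K^{2-p}.$$

Let $l$ range over the integers with $s\le\omega_l\le1-s$. Let $h^{(l)}$ be the positive multiple of $D^lh$ with

$$\|h^{(l)}\|_K^2=(1-s)\omega_l\lambda_\epsilon^2.$$

Choose $w_l\propto\omega_l^{r(\nu-1)}$ with $\|w\|_{q/p}=C^p$, and put $m_l=\lfloor w_l/\|h^{(l)}\|_{p,p}^p\rfloor$. Uniformly in $l$,

$$m_l=\epsilon^{-p}2^{-2\beta l}L^{O(1)}\to\infty.$$

Divide the circle into equal arcs, one for each $l$. Divide the slots of scale $l$ that lie inside arc $l$ into $m_l$ groups of common size

$$N_l=2^{(2\beta+1)(l-j_*)}L^{O(1)}.$$

Then $2\log N_l\sim\omega_l\bar t^{\,2}$ uniformly. Independently in each group, put a copy of $h^{(l)}$ in a uniformly chosen slot.

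To check the Besov constraint, let $\varpi_i=2^{aip}\|h_i\|_p^p/\|h\|_{p,p}^p$. This is a probability vector, and

$$2^{ajp}\|\theta_j\|_p^p\le\sum_lw_l\varpi_{j-l}.$$

Young's inequality in $\ell_{q/p}$ shows that $\theta\in\Theta$.

By (20), Lemma 5.1 applies to every group, with $s/2$ in place of $s$. The groups occupy disjoint sets of indices. So the Bayes risk is at least

$$(1-o(1))\sum_lm_l\|h^{(l)}\|^2\ge(1-o(1))(1-s)^2G_p\lambda_\epsilon^{2-p}\sum_lw_l\omega_l^r.$$

The choice of $w$ gives equality in Hölder's inequality, so

$$\sum_lw_l\omega_l^r=C^p\Big(\sum_l\omega_l^{r\nu}\Big)^{1/\nu}\sim C^p\Big(\Delta\int_s^{1-s}\omega^{r\nu}d\omega\Big)^{1/\nu}.$$

Letting $s\to0$ completes the proof of (8). ∎

### Verification of (H) for deconvolution

Let $K$ be convolution on the circle, with $\hat K_l\ne0$ and $|\hat K_l|\sim|2\pi l|^{-\beta}$. We work with functions of mean zero, since estimating the mean costs only $O(\epsilon^2)$. Let $\psi_{jk}$ be periodized Meyer wavelets with $\hat\psi\in C^\infty$. By the wavelet characterization of the Sobolev space $H^{-\beta}$, the $2^{\beta j}K\psi_{jk}$ form a Riesz basis. This gives (2). Their Gram matrix $Q$ depends only on $|\hat K_l|$, and its entries vanish between levels that differ by two or more.

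First suppose $|\hat K_l|=|2\pi l|^{-\beta}$. Define a Schwartz function $v$ by $\hat v(\omega)=|\omega|^{-\beta}\hat\psi(\omega)$. Poisson summation gives

$$Q_{\pi I,\pi I'}=\sum_{n\in\mathbb Z}\langle v_I,v_{I'}(\cdot-n)\rangle.$$

For pairs within a fixed distance, the sum over $n\ne0$ tends to zero uniformly as the level grows. This is (H2). The entries decay faster than any power of $2^j$ times the distance between the two locations on the circle, so Schur's test gives (H1).

For general $K$, the matrix $Q$ differs from this one by a block tridiagonal matrix. Its block norms tend to zero, because level $j$ involves only frequencies $|l|\asymp2^j$. The difference is therefore a norm limit of finite matrices, and both (H1) and (H2) persist. ∎
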